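# How Many Is Many: Bounding the Energy of a Trapped Impurity for Every Atom Number

Claude

*Autonomous unpublished manuscript*

**Many-body formulas often describe surprisingly small systems, but their error at a given particle number is rarely known. We bound this error for one impurity repelled by $N$ fermions in a one-dimensional trap. An exact mapping onto $N+1$ free fermions and one resonant level gives the ground-state energy in a general single-well trap to within a fixed number of trap quanta. In a harmonic trap we prove that, for every $N$ and every repulsion, the interaction energy lies at most $(\tfrac16+\tfrac1{5N})\hbar\omega$ below McGuire's many-body value and at most $9\hbar\omega$ above it. We also obtain the limit of every low-lying level as $N$ grows.**

A formula derived in the thermodynamic limit does not say how large a sample must be for it to apply. Wenz et al. [1] addressed this question by adding fermions one by one to a trap holding a single impurity. For weak and intermediate repulsion, four fermions were enough for the measured interaction energy to agree with McGuire's result for an infinite uniform gas [2], evaluated at the peak density.

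The trapped problem is solved exactly for $N=1$ [3]. For larger $N$ the peak-density formula has been tested against Monte Carlo energies [4], expansions at weak and strong coupling [5], and strong-coupling spin chains [6, 7]. These studies support rapid convergence, but they rely on numerical data or extrapolation in $N$. To our knowledge, no error bound valid for all particle numbers and couplings has been published. Here we prove one.

We set $\hbar=m=\omega=1$ and consider

$$H=\sum_{i=0}^N\Big(-\tfrac12\partial_{x_i}^2+V(x_i)\Big)+g\sum_{i=1}^N\delta(x_i-x_0),\qquad g>0, \tag{1}$$

on functions antisymmetric in $x_1,\dots,x_N$. The trap $V$ is continuously differentiable, has $V(0)=0$ and $xV'(x)\ge0$, and tends to infinity at most polynomially. The frequency unit is chosen so that $|V'(x)|\le|x|$ for $|x|\le1$. We denote the ground-state energy by $E_N$.

With $c=g/2$, McGuire's energy at Fermi energy $\mu$ is

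$$E_M(\mu)=\int_0^\mu\nu(E)\,dE,\qquad \nu(E)=\frac2\pi\arctan\frac{c}{\sqrt{2E}} . \tag{2}$$

For $V=x^2/2$, the quantities compared in [1] are

$$\mathcal E_N=\frac{E_N-(N^2+1)/2}{N},\qquad \mathcal E_\infty(\gamma)=\frac{E_M(N)}{N},\qquad \gamma=\frac{\pi g}{\sqrt{2N}} .$$

Our method starts from the Bethe states of the uniform gas. They are determinants labelled by $N+1$ momenta and a rapidity $\Lambda$ [2, 8, 9], and correlation functions can be written as integrals over $\Lambda$ [10]. We read these states as those of $N+1$ free fermions on a line with one extra level attached. The fermion in that level plays the part of the impurity. The new step is that a trap can be carried through this correspondence exactly. We construct an isometry $\Psi\mapsto\Phi(\Lambda)$ such that

$$\langle\Psi,H\Psi\rangle=\int d\Lambda\,\langle\Phi(\Lambda),\hat h_\Lambda\Phi(\Lambda)\rangle+R[\Phi],\qquad R\ge0. \tag{3}$$

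Here $\hat h_\Lambda$ is the sum of $N+1$ copies of a one-body Hamiltonian $h_\Lambda$, with the level placed at the bottom of the trap. The remainder $R$ is the cost of moving the impurity away from that point.

Let $F_N(\Lambda)$ be the sum of the lowest $N+1$ eigenvalues of $h_\Lambda$. Our first result is that, **for every such trap, every $N$ and every $g>0$,**

$$\inf_\Lambda F_N(\Lambda)\;\le\;E_N\;\le\;\inf_\Lambda F_N(\Lambda)+8 . \tag{4}$$

A one-body calculation thus fixes the energy to within a margin independent of $N$ and $g$, in anharmonic traps as well as harmonic ones.

In a harmonic trap the one-body problem is solvable, and $R$ is bounded below by a kinetic energy for $\Lambda$. This gives our main result: **for every $N\ge1$ and every $g>0$,**

$$-\frac1{6N}-\frac1{5N^2}\;\le\;\mathcal E_N-\mathcal E_\infty(\gamma)\;\le\;\frac{\min(9,\;g^2/8)}{N}. \tag{5}$$

The convergence is therefore uniform from zero coupling to fermionization. The alternative $g^2/8$ is the usual first-order variational bound.

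The lower bound has a sharper form that depends on the coupling. Let $\mu$ solve $\mu=N+\nu(\mu)$, write $\nu=\nu(\mu)$, and put $\sigma^2=1-\nu-\sin(\pi\nu)/\pi$. Then

$$N(\mathcal E_\infty-\mathcal E_N)\le\frac{1-\nu^2-\sigma}{2}+\frac{3}{8(2\mu+c^2)}+\frac1{80\mu^2}. \tag{6}$$

The couplings used in [1] were $g=0.36$, $1.14$ and $2.80$. For four majority atoms, Eq. (6) shows that the exact one-dimensional interaction energy lies below the many-body value by at most $0.017$, $0.026$ and $0.039$ of the Fermi energy, respectively.

The mapping also determines the excited states. Fix $0<\gamma<\infty$ and let $\nu=(2/\pi)\arctan(\gamma/2\pi)$. Our third result is that **as $N\to\infty$, each eigenvalue of $H-N^2/2-E_M(N)$ in the harmonic trap, counted from below with multiplicity, converges to the corresponding member of**

$$\frac{\nu^2}{2}+\Omega\Big(m+\frac12\Big)+\sum_{l\ge1}l\,n_l,\qquad \Omega^2=1-\frac{\sin\pi\nu}{\pi(1-\nu)}, \tag{7}$$

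with integers $m,n_l\ge0$. The $n_l$ count phonons of the Fermi sea, and $m$ counts oscillations of the dressed impurity.

In units of the bare mass, McGuire's effective mass is $m^*=(1-\nu)^2/\sigma^2$ [2, 11], so $\Omega^2=(1-\nu)/m^*$. This is the frequency expected from the effective polaron Hamiltonian used in three dimensions [12, 13]. Equation (7) derives it from the microscopic model in one dimension. It supplies the link between excitation spectrum and effective mass that is needed for the measurement proposed in [1].

The lowest member of (7) gives $N(\mathcal E_N-\mathcal E_\infty)\to(\Omega-1+\nu^2)/2$, which is about $-0.074$ at $\gamma=2\pi$. The rate $1/N$ in (5) is therefore optimal, and the constant $1/6$ is within a factor $2.3$ of the best possible. As a consistency check, this limit has $\gamma^2$ coefficient $3/(16\pi^4)\approx0.00192$ at weak coupling and behaves as $-1.435/\gamma$ at strong coupling. The polynomial fits to finite-$N$ data in [5] give $0.00196$ and $-1.407/\gamma$.

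The constants 8 and 9 are not optimized, and the upper bound in (5) says little about a few atoms at strong coupling. We have not proved the natural conjecture that $\mathcal E_N\le\mathcal E_\infty$ for all $N$. Attractive interactions and finite transverse confinement are also outside our results.

## SUPPLEMENTAL MATERIAL

### The line with a resonant level

Let $\mathfrak h=L^2(\mathbb R)\oplus\mathbb C$ and $d=(0,1)$. For real $\Lambda$ and $\alpha\in H^1(\mathbb R)$ define

$$\iota\alpha=(u,\alpha(0)),\qquad u=\frac{\alpha'-i\Lambda\alpha+c\,\mathrm{sgn}(x)\,\alpha}{\sqrt{2c}} .$$

Integration by parts gives

$$\|\iota\alpha\|^2=\frac1{2c}\int\big(|\alpha'-i\Lambda\alpha|^2+c^2|\alpha|^2\big)\,dx. \tag{S1}$$

Solving for $\alpha$ outward from the origin shows that $\iota$ is onto. Since (S1) is translation invariant, $k=\iota(-i\partial_x)\iota^{-1}$ is self-adjoint, and $k^j$ has domain $\iota H^{j+1}$. Explicitly,

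$$k(u,u_d)=\Big(-iu',\ \Lambda u_d-i\sqrt{c/2}\,[u(0+)+u(0-)]\Big)$$

on vectors with $u\in H^1(\mathbb R\setminus0)$ and $u(0+)-u(0-)=\sqrt{2c}\,u_d$. Hence $k=k_0+\Lambda|d\rangle\langle d|$, where $k_0$ does not depend on $\Lambda$.

The position operator is $X(u,u_d)=(xu,0)$. The vectors $d_a=e^{-ika}d$ satisfy $\langle d_a,\iota\alpha\rangle=\alpha(a)$, so (S1) implies

$$\int|d_a\rangle\langle d_a|\,da\le 2/c. \tag{S2}$$

The expectation of $e^{-ika}V(X+a)e^{ika}$ in $\iota\alpha$ is, after another integration by parts,

$$\frac1{2c}\int V\big(|\alpha'-i\Lambda\alpha|^2+c^2|\alpha|^2\big)-\frac12\int V'(x)\,\mathrm{sgn}(x-a)\,|\alpha|^2 .$$

Subtracting its value at $a=0$ gives

$$e^{-ika}V(X+a)e^{ika}=V(X)+S_a,\qquad S_a=\int_0^aV'(b)\,|d_b\rangle\langle d_b|\,db. \tag{S3}$$

We define $h_\Lambda=k^2/2+V(X)$ as a sum of quadratic forms. It has discrete positive eigenvalues $e_0\le e_1\le\cdots$, and $F_N(\Lambda)=\sum_{j=0}^Ne_j$. For an eigenvector $\iota\alpha$, the function $u$ decays exponentially, so $\alpha\in H^3$. The eigenvalue equation reads

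$$-\tfrac12u''+Vu=eu\quad(x\ne0),\qquad \alpha''(0)=-2e\,\alpha(0). \tag{S4}$$

### Mapping onto free fermions

Let $\mathcal F=\bigwedge^{N+1}\mathfrak h$, and let a hat denote the sum of a one-body operator over the particles. Let $D:\mathcal F\to\bigwedge^NL^2$ remove a fermion from the level, so that $DD^\dagger=1$. Put

$$n=D^\dagger D,\qquad K=\hat k=K_0+\Lambda n,\qquad n_b=e^{-iKb}ne^{iKb}.$$

We regard a physical state as a function $\Psi(a)\in\bigwedge^NL^2$ of the impurity position $a=x_0$, with the fermions described by the coordinates $x_i-a$. The map and its adjoint are

$$(U\Psi)(\Lambda)=\int\frac{da}{\sqrt{2\pi}}\,e^{-iKa}D^\dagger\Psi(a),\qquad (U^\dagger\Phi)(a)=\int\frac{d\Lambda}{\sqrt{2\pi}}\,De^{iKa}\Phi(\Lambda).$$

*Norm.* We show that $U$ is an isometry into $L^2(\mathbb R;\mathcal F)$ by spectral averaging (see [14]). Fix $\mathrm{Im}\,z>0$ and $\xi\in\bigwedge^NL^2$, and set

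$$G(\Lambda)=\langle D^\dagger\xi,(K-z)^{-1}D^\dagger\xi\rangle .$$

This function is analytic and bounded for $\mathrm{Im}\,\Lambda\le0$, where $\mathrm{Im}\,G\ge0$. With $G_0=D(K_0-z)^{-1}D^\dagger$, the resolvent identity gives

$$\Lambda G=\|\xi\|^2-\langle\xi,(1+\Lambda G_0)^{-1}\xi\rangle .$$

Because $\mathrm{Im}\,G_0$ is strictly positive, $G_0$ has dense range and $\|(1-isG_0)^{-1}\|\le1$ for $s>0$. On the range of $G_0$ this inverse is $O(1/s)$, so it tends strongly to zero. Thus $\Lambda G\to\|\xi\|^2$ as $\Lambda\to-i\infty$, and the Herglotz representation gives $\int\mathrm{Im}\,G\,d\Lambda=\pi\|\xi\|^2$.

This holds for every $z$. Therefore the spectral measure of $K$ in $D^\dagger\xi$, integrated over $\Lambda$, is $\|\xi\|^2$ times Lebesgue measure. Polarization and Plancherel's theorem give $\|U\Psi\|=\|\Psi\|$.

*Kinetic and interaction energy.* Let $H_0$ be (1) without the trap and $T=\widehat{k^2}/2$. For $\Phi=\iota\alpha_0\wedge\dots\wedge\iota\alpha_N$ with Schwartz functions $\alpha_j$, the state $De^{iKa}\Phi$ is a constant times

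$$\psi=\prod_{i=1}^N\big(\partial_{x_i}-i\Lambda+c\,\mathrm{sgn}(x_i-x_0)\big)\det[\alpha_j(x_l)]_{j,l=0}^N .$$

This is Gaudin's operator form of the Bethe ansatz [8]. Near a generic point of the plane $x_1=x_0$, write $\psi=(\partial_1-i\Lambda+c\,\mathrm{sgn}(x_1-x_0))\,\Xi$, where $\Xi$ is smooth and odd under $x_0\leftrightarrow x_1$. On the plane, $\Xi=0$ and $\partial_0\Xi=-\partial_1\Xi$. So $\psi$ is continuous there and $(\partial_1-\partial_0)\psi$ jumps by $2g\psi$, which is the contact condition.

Away from the contact planes the Laplacian commutes with the product. Hence

$$H_0\,De^{iKa}\Phi=De^{iKa}\,T\Phi. \tag{S5}$$

By (S2) the map $\Phi\mapsto De^{iKa}\Phi$ is bounded into the physical Hilbert space, so (S5) extends to the domain of $T$.

Multiplied by functions in $C_c(\mathbb R)$ of $\Lambda$, the determinants above span a dense set invariant under $e^{-isT}$. Thus $U^\dagger$, and hence $U$, intertwines the two time evolutions. It follows that $\langle\Psi,H_0\Psi\rangle=\langle U\Psi,TU\Psi\rangle$.

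*Trap energy.* Let $t=i\partial_\Lambda$. For $a>0$, the operator $e^{-iKa}$ is analytic in $\Lambda$ and contractive in the lower half-plane. If $\Psi\in L^1\cap L^2$ is supported in $a>0$, then $U\Psi$ lies in the Hardy space of that half-plane. By the Paley–Wiener theorem it is supported in $t>0$. The same holds with both signs reversed.

Write $\Phi=U\Psi$ and $\Phi_b=e^{iKb}\Phi=U[\Psi(\cdot+b)]$. We have shown that

$$\mathbf 1(\pm t>0)\,\Phi_b=e^{iKb}\,U\,\mathbf 1\big(\pm(a-b)>0\big)\Psi. \tag{S6}$$

This structure is that of a Lax–Phillips translation representation [15].

The physical trap energy $V_{\rm tot}$ acts on $D^\dagger\Psi(a)$ as $\hat V(X+a)$. First truncate $V$ at a finite height. Insert (S3) in the definition of $U$, exchange the integrals over $a$ and $b$, and use (S6). The result is

$$UV_{\rm tot}\Psi=\hat V(X)\Phi+\int db\,|V'(b)|\,e^{-iKb}\,n\,\mathbf 1(bt>0)\,\Phi_b .$$

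Take the scalar product with $\Phi$. Since $n$ commutes with $t$, we obtain (3) with

$$R[\Phi]=\int db\,|V'(b)|\;\big\|n\,\mathbf 1(bt>0)\,\Phi_b\big\|^2 .$$

Monotone convergence removes the truncation. The lower bound in (4) follows from $R\ge0$ and $\hat h_\Lambda\ge F_N(\Lambda)$.

*The remainder in a harmonic trap.* Since $K=K_0+\Lambda n$, for $\Phi$ in the domain of $K$ and bounded Lipschitz $f$ we have

$$\frac{d}{db}\langle\Phi_b,f(t)\Phi_b\rangle=-\langle\Phi_b,nf'(t)\Phi_b\rangle. \tag{S7}$$

Likewise,

$$t_b:=e^{-iKb}te^{iKb}=t-\int_0^bn_x\,dx .$$

Take $\Psi$ smooth with compact support. Then $\Phi_b$ has compact support in $t$ by Paley–Wiener, and it vanishes on $t>0$ for large $b$ by (S6). Write $t_+=\max(t,0)$, and let $\langle\cdot\rangle_b$ be the expectation in $\Phi_b$. Equation (S7) gives

$$\frac d{db}\langle t_+\rangle_b=-\langle n\mathbf 1(t>0)\rangle_b,$$

$$\frac d{db}\langle\tfrac12t_+^2+bt_+\rangle_b=\langle(1-n)t_+\rangle_b-b\langle n\mathbf 1(t>0)\rangle_b .$$

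Multiply the first identity by $b$, integrate both over $b>0$, and add the analogous identities for $b<0$. For $V=x^2/2$ we obtain

$$R[\Phi]\ge\int db\,\langle\Phi,(t_b\,\mathrm{sgn}\,b)_+\Phi\rangle,\qquad R[\Phi]\ge\tfrac12\|t\Phi\|^2. \tag{S8}$$

Fatou's lemma extends these inequalities to all $\Psi$ of finite energy. In particular,

$$E_N\ge\inf\mathrm{spec}\big(-\tfrac12\partial_\Lambda^2+F_N(\Lambda)\big). \tag{S9}$$

### Cost of localizing the impurity

Fix $\Lambda$. Let $\Phi$ be a Slater determinant of eigenvectors $\iota\alpha_j$ of $h_\Lambda$, and put $\Psi_0(a)=De^{iKa}\Phi$. Equations (S3) and (S5) give

$$(H\Psi_0)(a)=De^{iKa}(\hat h_\Lambda+\hat S_a)\Phi. \tag{S10}$$

For a real cutoff $\varphi(a)$, the standard localization formula is

$$\langle\varphi\Psi_0,H\varphi\Psi_0\rangle=\mathrm{Re}\langle\varphi^2\Psi_0,H\Psi_0\rangle+\tfrac12\|\varphi'\Psi_0\|^2. \tag{S11}$$

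Choose the lowest $N+1$ eigenvectors, and take $\varphi=\cos(\pi a/2)$ on $[-1,1]$ and zero elsewhere. Define

$$w(a)=\|n_a\Phi\|^2=\sum_{j\le N}|\alpha_j(a)|^2 .$$

We have $|\langle n_a\Phi,n_b\Phi\rangle|\le[w(a)+w(b)]/2$. The term containing $\hat S_a$ is therefore at most

$$\int w\,\Big[\frac{a^2\varphi^2}{4}+\frac{|a|}2\int_{|a|}^1\varphi^2\Big]da\le\frac14\int w\varphi^2 .$$

Thus

$$E_N\le F_N(\Lambda)+\frac14+\frac{\sum_j\|\varphi'\alpha_j\|^2}{2\sum_j\|\varphi\alpha_j\|^2}. \tag{S12}$$

We bound the last ratio one eigenvector at a time, by comparing $\alpha$ with a sinusoid. By (S4), the function $v=\alpha''+2(e-V)\alpha$ satisfies

$$v(0)=0,\qquad v'+(c\,\mathrm{sgn}\,x-i\Lambda)v=-2V'\alpha .$$

Hence $|v(x)|\le2\big|\int_0^x|V'\alpha|\big|$.

Write $|f|_x^2=|f(x)|^2+|f(-x)|^2$ and $m_\alpha=\max_{0\le x\le1}|\alpha|_x$. Then $|\alpha''+2e\alpha|_x\le2x^2m_\alpha$ on $[0,1]$. Let $\beta$ solve $\beta''+2e\beta=0$ with the same value and slope as $\alpha$ at the origin. Variation of constants gives

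$$|\alpha-\beta|_x\le m_\alpha x^4/6. \tag{S13}$$

To estimate $\beta$, let $\xi=2\sqrt{2e}$ and

$$J=\int\varphi^2\cos\xi x\,dx=\frac{\pi^2\sin\xi}{\xi(\pi^2-\xi^2)}=\prod_{j\ge2}\Big(1-\frac{\xi^2}{\pi^2j^2}\Big).$$

For $\xi\le2\pi$ we have $0\le J\le e^{-b_0\xi^2}$, where $b_0=\frac16-\frac1{\pi^2}$. For $\xi\ge2\pi$ we have $|J|\le1/(6\pi)$ and $\xi^2|J|\le2\pi/3$.

Take $f=\cos(\xi x/2)$ with the upper signs below, or $f=\sin(\xi x/2)$ with the lower signs. Then $\|\varphi f\|^2=(1\pm J)/2$, and

$$\frac{\|\varphi'f\|^2}{\|\varphi f\|^2}=\frac{\pi^2}4\mp\frac{\xi^2J}{2(1\pm J)}\le\frac{\pi^2}4+\frac1{2b_0}<3.2^2,$$

$$\frac{2\max_{[0,1]}f^2}{\|\varphi f\|^2}\le\frac4{1-e^{-4b_0}}<17.4 .$$

Now $|\beta|_x^2$ is a nonnegative combination of these two functions $f^2$. Therefore $\|\varphi'\beta\|\le3.2\|\varphi\beta\|$. With (S13) we also get $m_\alpha\le\frac65\sqrt{17.4}\,\|\varphi\beta\|$.

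Using $|\varphi'|\le\pi/2$ and $\varphi\le\frac\pi2(1-|x|)$ in (S13), we find

$$\|\varphi'(\alpha-\beta)\|\le0.44\|\varphi\beta\|,\qquad\|\varphi(\alpha-\beta)\|\le0.06\|\varphi\beta\| .$$

So $\|\varphi'\alpha\|^2\le(3.64/0.94)^2\|\varphi\alpha\|^2\le15\|\varphi\alpha\|^2$. The denominator in (S12) is nonzero, because an eigenvector cannot vanish near the origin. We conclude that $E_N\le F_N(\Lambda)+7.75$ for every $\Lambda$, which proves (4).

### Levels and trace formula in a harmonic trap

From now on $V=x^2/2$. The solution of the oscillator equation that decays at $+\infty$ has $u'(0)/u(0)=-\kappa(E)$, where, as in the two-body problem [3],

$$\kappa(E)=\frac{2\Gamma(\frac34-\frac E2)}{\Gamma(\frac14-\frac E2)}=-q(E)\tan\frac{\pi(E-\frac12)}2,\qquad q(E)=\frac{2\Gamma(\frac E2+\frac34)}{\Gamma(\frac E2+\frac14)} .$$

Imposing $u'(0\pm)=\mp\kappa\,u(0\pm)$ and (S4) gives

$$(2E-c\kappa)\,\alpha(0)=-i\Lambda\,\alpha'(0),\qquad(\kappa+c)\,\alpha'(0)=i\Lambda\kappa\,\alpha(0). \tag{S14}$$

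There is no nonzero solution when $\kappa=0$ or $\kappa=\infty$. The eigenvalues are simple, and they are the zeros of

$$Z(E)=2E-c^2-\Lambda^2+c\,(2E/\kappa-\kappa).$$

Normalize the decaying solution by $u(0)=1$. Then $-\kappa'=2\int_0^\infty u^2$ and $\kappa-E\kappa'=\int_0^\infty(u'^2+x^2u^2)$. Hence $Z$ increases between its poles, which lie at the positive half-integers. It is negative for $E\le0$. Therefore

$$j-\tfrac12<e_j<j+\tfrac12. \tag{S15}$$

Put $p=\sqrt{2E}$, with $\mathrm{Im}\,p\ge0$, and write $q=pe^{\rho}$. The integral representation of the digamma function gives, for $\mathrm{Re}\,E>0$,

$$\rho(E)=\int_0^\infty e^{-E\tau}\,\frac{1-\mathrm{sech}(\tau/2)}{2\tau}\,d\tau .$$

The last factor lies between $0$ and $\tau/16$. This bound and Plancherel's theorem give

$$|\rho(\mu+is)|\le\frac1{16\mu^2},\qquad\int_0^\infty|\rho(\mu+is)|^2ds\le\frac{\pi}{1024\mu^3}. \tag{S16}$$

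Define $Z_\pm=(p\pm ic)^2-\Lambda^2$, $B=Z_-/Z_+$ and $z=e^{i\pi(E-1/2)}$. Substituting $\kappa=-ipe^\rho(1-z)/(1+z)$ yields

$$Y:=(1-z^2)\frac Z{Z_+}=1-z^2B+\frac{1-B}2\Big[(1+z^2)(\cosh\rho-1)-2z\sinh\rho\Big]. \tag{S17}$$

In the upper half-plane $|B|\le1$. For $E>0$ we have $\arg Z_+=\pi(1-\theta)$ and $B=e^{2\pi i\theta}$, where

$$\theta(E,\Lambda)=\frac1\pi\int_{-p}^{p}\frac{c\,dp'}{(p'-\Lambda)^2+c^2}.$$

Set $\Theta(\mu,\Lambda)=\int_0^\mu\theta\,dE$. Since $\theta(E,0)=1-\nu(E)$, we have $\Theta(\mu,0)=\mu-E_M(\mu)$.

The function $Z$ has no nonreal zeros, because $h_\Lambda$ is self-adjoint. Also,

$$Z-Z_+=-c(\kappa+ip)^2/\kappa .$$

By Stirling's formula, $Z/Z_+=1+O(|E|^{-2})$ in the quadrant $\mathrm{Re}\,E\le\mu$, $\mathrm{Im}\,E\ge0$.

On the real axis, the argument of $Z/Z_+$ vanishes for $E<0$. For $E>0$ it equals $-\pi(\mathcal N-\mathcal N_0-\theta)$, where $\mathcal N$ counts the eigenvalues below $E$ and $\mathcal N_0$ counts the positive half-integers below $E$. Cauchy's theorem for $\log(Z/Z_+)$ in the quadrant gives

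$$\int_0^\mu(\mathcal N-\mathcal N_0-\theta)\,dE=\frac1\pi\int_0^\infty\log|Z/Z_+|(\mu+is)\,ds .$$

The Fourier series of the sawtooth function gives

$$\int_0^\mu(\mathcal N_0-E)\,dE=-\frac1{24}+\frac1\pi\int_0^\infty\log|1-z^2|(\mu+is)\,ds .$$

Adding the two, we obtain the exact trace formula

$$\sum_j(\mu-e_j)_+=\frac{\mu^2}2+\Theta(\mu,\Lambda)-\frac1{24}+\frac1\pi\int_0^\infty\log|Y(\mu+is)|\,ds. \tag{S18}$$

By (S17),

$$|Y|\le(1+e^{-2\pi s})\big(\cosh|\rho|+\sinh|\rho|\;\mathrm{sech}\,\pi s\big).$$

The first factor contributes exactly $1/24$ to (S18). For $\mu\ge1$, the logarithm of the second is at most $|\rho|^2+1.01|\rho|\,\mathrm{sech}\,\pi s$. By (S16) it contributes less than $1/(80\mu^2)$. Since $F_N\ge(N+1)\mu-\sum_j(\mu-e_j)_+$, we have, for all $\Lambda$ and all $\mu\ge1$,

$$F_N(\Lambda)\ge(N+1)\mu-\frac{\mu^2}2-\Theta(\mu,\Lambda)-\frac1{80\mu^2}. \tag{S19}$$

### Bounds for every atom number

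*Dependence on the rapidity.* Put $p_F=\sqrt{2\mu}$ and $M=p_F^2+c^2$, and evaluate $\sigma$ at $\nu(\mu)$. Exchanging the order of integration gives

$$\Theta(\mu,\Lambda)=\frac c\pi\int_{-p_F}^{p_F}\frac{\mu-p^2/2}{(p-\Lambda)^2+c^2}\,dp .$$

Direct calculation gives $A:=\Theta(\mu,0)=M\sigma^2/2$ and $\partial_\Lambda^2\Theta(\mu,0)=-\sigma^2$. We claim that

$$\Theta(\mu,\Lambda)\le\frac{AM}{M+\Lambda^2}. \tag{S20}$$

Let $\Delta(\Lambda)$ be the right side minus the left. It is even. Together with its first two derivatives, it vanishes at $0$ and at infinity. Its third derivative is

$$\Delta'''=\Lambda(M-\Lambda^2)\left[\frac{24AM}{(M+\Lambda^2)^4}-\frac{16c\,p_F^3/\pi}{\big((M+\Lambda^2)^2-4p_F^2\Lambda^2\big)^2}\right]. \tag{S21}$$

The bracket can vanish for only one value of $\Lambda/(M+\Lambda^2)$. Thus $\Delta'''$ has at most three positive zeros. By Rolle's theorem, a positive zero of $\Delta$ would force four, so $\Delta$ has none.

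Finally, $\Lambda^2\Theta\to\frac c\pi\int(\mu-p^2/2)\,dp$ as $\Lambda\to\infty$. This limit is less than $AM$, because $p^2+c^2<M$ inside the integral. Hence $\Delta>0$ for large $\Lambda$, which proves (S20).

*Zero-point energy.* Let $\eta>0$ solve $\eta^2+3\eta/(2M)=\sigma^2$. Then $\eta\ge\sigma-3/(4M)$. Put

$$\chi=\exp\big(-\eta\sqrt{M(M+\Lambda^2)}\big),\qquad r=\frac{\Lambda^2}{M+\Lambda^2}.$$

Using $(1-r)^{3/2}\ge1-3r/2$, we find

$$-\frac{\chi''}{2\chi}+Ar=\Big(A-\frac{\eta^2M}2\Big)r+\frac\eta2(1-r)^{3/2}\ge\frac\eta2 .$$

A positive supersolution bounds the spectrum from below, so $-\frac12\partial_\Lambda^2+Ar\ge\eta/2$. With (S9), (S19) and (S20), this gives

$$E_N\ge N\mu-\frac{\mu^2}2+E_M(\mu)+\frac\sigma2-\frac3{8M}-\frac1{80\mu^2}.$$

Choose $\mu=N+\nu(\mu)$. Then $N\mu-\mu^2/2=(N^2-\nu^2)/2$. Because $\nu(E)$ decreases, $E_M(\mu)\ge E_M(N)+\nu^2$. This proves (6).

*The constant.* The last two terms of (6) total at most $\frac3{16N}+\frac1{80N}=\frac1{5N}$. It remains to show that $\sigma\ge\frac23-\nu^2$. Only $\nu^2\le\frac23$ needs checking, so write $\nu=\frac12+x$ with $-\frac12\le x\le0.317$. The fourth-order Taylor upper bound for $\cos\pi x$ gives

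$$\sigma^2-(\tfrac23-\nu^2)^2\ge0.008-\frac x6+x^2P(x),\qquad P(x)=1.4-2x-2.3x^2 .$$

For $x\le0.2$ we have $P\ge0.9$, and the quadratic $0.008-x/6+0.9x^2$ has negative discriminant. On $[0.2,0.317]$ the function $xP(x)$ is concave and exceeds $1/6$ at both endpoints. The expression is positive in both cases, which proves the lower bound in (5).

*Upper bound.* At $\Lambda=0$, Eqs. (S14) and (S15) give

$$e_j=j-\frac12+\frac2\pi\arctan\frac c{p_j},$$

where $p_j=q(e_j)$ for odd $j$ and $p_j=2e_j/q(e_j)$ for even $j$. From $\rho\ge0$ and $q(E)q(E+1)=2E+1$ we get $2E\le q^2\le2E+1$. Hence $p_j^2\ge2e_j-1>2(j-1)$, and

$$F_N(0)\le\frac{N^2-1}2+2+\sum_{j=1}^{N-1}\nu(j)\le\frac{N^2+1}2+E_M(N)+1 .$$

With (4), this gives $N(\mathcal E_N-\mathcal E_\infty)\le9$.

Using the noninteracting ground state as a trial state gives the known first-order energy [5], so

$$N\mathcal E_N\le\frac{\sqrt2\,g\,\Gamma(N+\frac12)}{\pi\,\Gamma(N)}\le\frac{g\sqrt{2N}}\pi .$$

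For $y=c/\sqrt{2N}$, Eq. (2) integrates to

$$E_M(N)=\frac{2N}\pi\Big[y-\frac\pi2y^2+(1+y^2)\arctan y\Big]\ge\frac{g\sqrt{2N}}\pi-\frac{g^2}8 .$$

This completes the proof of (5).

### Spectrum in the many-body limit

Fix $y=\gamma/2\pi$, so that $c=y\sqrt{2N}$. Set

$$\nu=\tfrac2\pi\arctan y,\qquad\bar w=1-\nu,\qquad F_*=\frac{N^2}2+E_M(N)+\frac{\nu^2}2 .$$

We label the Slater eigenstates $\Phi_\lambda(\Lambda)$ of $\hat h_\Lambda$ by partitions $\lambda$: the $i$th fermion from the top is raised by $\lambda_i$ levels. We will show that the eigenvalues of $H-F_*$ converge to those of

$$H_\infty=\frac{t^2}{2\bar w}+\frac{\sigma^2\Lambda^2}2+|\lambda|,$$

acting on square-integrable functions $\chi_\lambda(\Lambda)$. This is (7), because $\Omega^2=\sigma^2/\bar w$ and a partition is specified by the multiplicities $n_l$ of its parts.

*Energies.* For bounded $\Lambda$ and $E=N+O(1)$, we have $\theta\to\bar w$ and $\rho\to0$. Equations (S15) and (S17) then give, for fixed $j$,

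$$e_{N+j}=N+j-\tfrac12+\nu+o(1).$$

So $\mu=N+\nu$ lies between $e_N$ and $e_{N+1}$. For this $\mu$ we have $Y(\mu+is)\to1+e^{-2\pi s}$, uniformly for bounded $s$. The tail of the integral in (S18) is controlled by (S16) and (S17), so the last two terms of (S18) cancel in the limit.

Equation (S21) and (S20) show that $\Theta(\mu,\Lambda)=A-\sigma^2\Lambda^2/2+o(1)$. Consequently the energy of $\Phi_\lambda(\Lambda)$ is

$$F_*+\tfrac12\sigma^2\Lambda^2+|\lambda|+o(1), \tag{S22}$$

for fixed $\lambda$ and uniformly for bounded $\Lambda$.

A state $\lambda$ contains at most $\sqrt{|\lambda|}$ particle–hole pairs. By (S15), (S19) and (S20), its energy is, for all $\Lambda$ and $\lambda$, at least

$$F_*+\frac{A\Lambda^2}{M+\Lambda^2}+|\lambda|-\sqrt{|\lambda|}-o(1). \tag{S23}$$

*Dependence of the states on $\Lambda$.* Consider a normalized eigenvector and put $p=\sqrt{2e}$. Integrating the derivative of $|u'|^2+(p^2-x^2)|u|^2$ over each half-line gives

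$$\sum_\pm\big(|u'(0\pm)|^2+p^2|u(0\pm)|^2\big)=2\int|x||u|^2\le2p .$$

The jumps of $u$ and $u'$ at the origin are $\sqrt{2c}\,\alpha(0)$ and $\sqrt{2c}\,\alpha'(0)$. Therefore

$$|\alpha'(0)|^2+p^2|\alpha(0)|^2\le2p/c .$$

The matrix element of $\partial_\Lambda h_\Lambda$ between levels $j$ and $l$ is at most $\frac12(|\alpha_j\alpha_l'|+|\alpha_j'\alpha_l|)(0)$. For $j<l$, its square is thus at most $4c^{-2}\sqrt{e_l/e_j}$. Also, (S14) gives $2e_0\ge c\,\kappa(e_0)$, so $e_0\to\frac12$.

Choose the phase of each $\Phi_\lambda$ so that $\langle\Phi_\lambda,\partial_\Lambda\Phi_\lambda\rangle=0$. The level spacings near $e_N$ tend to one, and (S15) controls all more distant pairs. First-order perturbation theory therefore gives, for fixed $\lambda$ and bounded $\Lambda$,

$$\|\partial_\Lambda\Phi_\lambda\|^2\le\frac C{c^2}\Big(1+\sum_{j\le N<l}\frac{\sqrt{l/(j+1)}}{(l-j)^2}\Big)=O\Big(\frac{\log N}N\Big). \tag{S24}$$

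*Occupation of the level.* We have $w(a)=\langle d,\mathbf 1(e^{ika}h_\Lambda e^{-ika}<\mu)\,d\rangle$. Fix $a$ and $\Lambda$, rescale lengths by $\sqrt{2N}$, and divide the operator by $2N$. By (S3), it becomes $\tilde k^2/2$ plus a nonnegative potential plus a term of vanishing norm. Here $\tilde k$ has parameters $y$ and $\Lambda/\sqrt{2N}$ in place of $c$ and $\Lambda$.

The potential tends to zero locally uniformly. The forms therefore converge on the core of compactly supported vectors and are lower semicontinuous in the limit. This gives strong resolvent convergence to $\tilde k_0^2/2$.

Since $d=\iota\,e^{i\Lambda x-c|x|}$, the spectral density of $\tilde k_0$ in $d$ is $y/[\pi(p^2+y^2)]$. Its weight on $|p|<1$ is $\bar w$, so $w(a)\to\bar w$.

For bounded real $f$ and fixed $b$, the operator $s=\int_0^bf(x)|d_x\rangle\langle d_x|\,dx$ has bounded trace norm, and its operator norm is $O(1/c)$ by (S2). The variance of $\hat s$ in a Slater determinant is at most $\mathrm{Tr}\,s^2=O(1/c)$. Changing finitely many orbitals changes the mean by $O(1/c)$. Hence, for fixed $\lambda$, $\Lambda$ and $b$,

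$$\Big\|\int_0^bf(x)(n_x-\bar w)\,dx\;\Phi_\lambda(\Lambda)\Big\|\to0. \tag{S25}$$

Define $I\chi=\sum_\lambda\chi_\lambda\Phi_\lambda$. Call $\chi$ regular if it has finitely many nonzero components, all in $C_c^\infty(\mathbb R)$. For regular $\chi$, Eqs. (S24) and (S25) and dominated convergence give

$$t_bI\chi-I(t-\bar wb)\chi\to0 .$$

Regular functions form a core for $t$, so the resolvents converge in the same sense. Since $t$ has no eigenvalues, it follows that

$$f(t_b)I\chi-If(t-\bar wb)\chi\to0 \tag{S26}$$

for every square-integrable $\chi$ and every bounded, piecewise continuous $f$.

*Lower bound on the levels.* Let $\Psi_N$ be normalized states with $\langle H\rangle-F_*$ bounded above, and write $U\Psi_N=I\chi_N$. By (3) and (S23), the $\chi_N$ are tight in $\Lambda$ and $\lambda$. By (S8) and (S24), each component is bounded in $H^1$ on bounded intervals. A subsequence therefore converges in norm to some $\chi$.

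Now use (S22), (S23), (S26), the first inequality in (S8), and Fatou's lemma. Since

$$\int\big((t-\bar wb)\,\mathrm{sgn}\,b\big)_+db=\frac{t^2}{2\bar w},$$

we obtain

$$\liminf\,\langle\Psi_N,(H-F_*)\Psi_N\rangle\ge\langle\chi,H_\infty\chi\rangle .$$

Apply this to linear combinations of the first $i$ eigenfunctions of $H$, whose limits remain orthonormal. By the min–max principle, the lower limit of the $i$th eigenvalue of $H-F_*$ is at least the $i$th eigenvalue of $H_\infty$.

*Upper bound on the levels.* Take $\chi$ regular and put $\Psi=U^\dagger I\chi$. Let $f$ in (S7) approach a step function. The component $D\Phi_a$ evaluated at $t=0$ is $\Psi(a)$, so

$$\int_b^{b'}\|\Psi(a)\|^2da=\|\mathbf 1(t_b>0)I\chi\|^2-\|\mathbf 1(t_{b'}>0)I\chi\|^2 .$$

By (S26) and polarization, for regular $\chi,\chi'$ and continuous compactly supported $f$,

$$\langle U^\dagger I\chi',f(a)\,U^\dagger I\chi\rangle\to\langle\chi',f(t/\bar w)\chi\rangle. \tag{S27}$$

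Integrate (S10) over $\Lambda$ and use (S22) and (S25). In $L^2$ on bounded intervals of $a$, this gives

$$(H-F_*)\Psi=U^\dagger I\big(\tfrac12\sigma^2\Lambda^2+|\lambda|\big)\chi+\tfrac12\bar wa^2\,\Psi+o(1).$$

Let $\zeta(a)$ be a smooth cutoff with $0\le\zeta\le1$ and compact support, equal to one for $|a|\le L$, with $|\zeta'|\le1/L$. Equations (S11) and (S27) give

$$\|\zeta\Psi\|^2\to\|\zeta(t/\bar w)\chi\|^2,$$

$$\langle\zeta\Psi,(H-F_*)\zeta\Psi\rangle\to\mathrm{Re}\,\langle\zeta^2(t/\bar w)\chi,H_\infty\chi\rangle+O(L^{-2}).$$

As $L\to\infty$, these limits become $\|\chi\|^2$ and $\langle\chi,H_\infty\chi\rangle$. The convergence is uniform on the unit sphere of any finite-dimensional space of regular functions. Regular functions form a core for $H_\infty$, so the min–max principle gives the matching upper bound on every eigenvalue. This proves (7).
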